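\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\sn}{\operatorname{sn}}

\title{The Exact Treewidth of Outer $k$-Planar\\ and Outer Min-$k$-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{outer $k$-planar} if it can be drawn with its vertices on a circle and its edges as chords so that no edge is crossed more than $k$ times. It is \emph{outer min-$k$-planar} if this bound is required of only one edge in each crossing pair. By results of Firman, Gutowski, Kryven, Okada and Wolff~[GD 2024] and of Pyzik~[GD 2025], the largest treewidth in either class is $1.5k+O(1)$.

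We determine both values for every $k$. The largest treewidth of an outer $k$-planar graph is $\floor{3k/2}+1$ for $k\ge 2$, and the largest treewidth of an outer min-$k$-planar graph is $\floor{3k/2}+2$ for $k\ge 0$. We also prove that the largest \emph{separation number} in each of the two classes is exactly $k+2$ for every $k\ge 0$.
\end{abstract}

\section{Introduction}

A \emph{convex drawing} of a graph places the vertices at distinct points of a circle and represents the edges by chords. A graph is \emph{outer $k$-planar} if it has a convex drawing with at most $k$ crossings on each edge. It is \emph{outer min-$k$-planar} if it has a convex drawing in which no two edges with more than $k$ crossings each cross one another. Every outer $k$-planar graph is outer min-$k$-planar. We write $t(k)$ and $t_{\min}(k)$ for the largest treewidth of a graph in the first and in the second class, respectively.

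Wood and Telle~\cite{WT07} proved that $t(k)\le t_{\min}(k)\le 3k+11$. Firman, Gutowski, Kryven, Okada and Wolff~\cite{FGKOW24} showed that the polygon spanned by the vertices of an outer $k$-planar drawing can be triangulated by diagonals that cross at most $k$ edges each. They deduced that $t(k)\le\floor{3k/2}+2$, and they also proved that $t_{\min}(k)\le 3k+1$ for $k\geq 1$ and that $t(k)\ge k+2$ for even $k$. Pyzik~\cite{Pyzik25} then established the leading coefficient for both classes. Building on a graph of Kammer and Tholey~\cite{KT09}, he showed that $t(k)\ge 1.5k+0.5$ for odd $k$, and he proved that $t_{\min}(k)\le 3\floor{k/2}+4$. The exact values known from this line of work are $t(0)=2$, $t(1)=3$ (Auer et al.~\cite{Auer16}) and $t(2)=4$~\cite{FGKOW24}.

The same papers study balanced separators. A \emph{separation} of an $n$-vertex graph $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ such that no edge joins $A\setminus B$ to $B\setminus A$. Its \emph{order} is $|A\cap B|$, and it is \emph{balanced} if neither $A\setminus B$ nor $B\setminus A$ has more than $2n/3$ vertices. The \emph{separation number} $\sn(G)$ is the least $s$ such that each subgraph of $G$ has a balanced separation of order at most $s$. For outer $k$-planar graphs, the bound $2k+3$ of Chaplick et al.~\cite{CKLLW17} was lowered to $k+2$ in~\cite{FGKOW24}, where it is shown to be attained for even $k$. For outer min-$k$-planar graphs, Pyzik~\cite{Pyzik25} obtained the bound $2\floor{k/2}+4$.

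\paragraph*{Our contribution.}
We close all of these gaps. Our main result is that
\[
t(k)=\floor{3k/2}+1\quad\text{for all }k\ge2,
\qquad\qquad
t_{\min}(k)=\floor{3k/2}+2\quad\text{for all }k\ge0.
\]
In particular, the two classes have the same largest treewidth only for $k\le 1$.

The lower bounds are proved in Section~\ref{sec:lower}. The bound on $t(k)$ for odd $k$ is Pyzik's, and we give a short proof of it along the way. For even $k\ge4$ we raise the best previous bound, $\max\{k+2,\,1.5k-1\}$, to $1.5k+1$. The lower bound on $t_{\min}(k)$ is new for all $k\ge 2$.

The upper bounds are proved in Section~\ref{sec:upper}. Like Firman et al., we work with triangles spanned by vertices of the drawing that meet few edges. The difference is that our triangles need not form a triangulation. They may overlap, as long as their boundaries add up to the outer cycle modulo~$2$. This condition can be checked locally, one face and one crossing at a time, and a parity argument shows that it rules out a bramble of large order. As the proof goes through brambles, it does not directly construct a tree decomposition.

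In Section~\ref{sec:separators} we use the same triangles to show that outer min-$k$-planar graphs have separation number at most $k+2$. We also construct outer $k$-planar graphs that attain this value for odd $k$.

\paragraph*{Related results.}
The analogous question for $2$-layer $k$-planar graphs, whose vertices lie on two parallel lines, concerns pathwidth. There the answer is $k+1$, with the upper bound due to Angelini, Da Lozzo, F\"orster and Schneck~\cite{ADFS} and the lower bound due to Okada~\cite{Okada25}. Hendrey, Karol and Wood~\cite{HKW25} bounded the treewidth of the more general circular $k$-matching-planar graphs. Ren and Bodlaender~\cite{RB26} used the triangulations of~\cite{FGKOW24} to design parameterized algorithms on outer $k$-planar graphs.

\section{Preliminaries}

Graphs are finite and simple. A set of vertices is \emph{connected} if it induces a non-empty connected subgraph.

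A \emph{tree decomposition} of $G$ consists of a tree $T$ and a \emph{bag} $B_t\subseteq V(G)$ for each node $t$ of $T$. Both ends of each edge must lie in a common bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $w$ for which $G$ has a tree decomposition with bags of size at most $w+1$. We use the following standard facts. Treewidth does not increase when passing to a minor. For a connected set $R$, the nodes whose bags meet $R$ form a subtree $T_R$ of $T$. Pairwise intersecting subtrees of a tree have a common node (the \emph{Helly property}). Any three nodes of a tree have a \emph{median}, that is, a node lying on the path between each two of them.

Two vertex sets \emph{touch} if they intersect or are joined by an edge. A \emph{bramble} is a family of pairwise touching connected sets. Its \emph{order} is the least size of a vertex set that meets all of its members.

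\begin{theorem}[Seymour and Thomas~\cite{ST93}]\label{thm:ST}
The largest order of a bramble in a graph $G$ is $\tw(G)+1$.
\end{theorem}

In a convex drawing, two edges cross exactly when they have four distinct ends that alternate around the circle. We may therefore specify a drawing by a cyclic order, and we may assume that no three edges pass through a common crossing point. An edge joining two consecutive vertices is never crossed. When $k$ is fixed, we call an edge \emph{light} if it is crossed at most $k$ times, and \emph{heavy} otherwise.

\section{Lower bounds on the treewidth}\label{sec:lower}

It is well known that two vertices joined by many disjoint paths share a bag in every tree decomposition of small width; see Bodlaender~\cite{Bod03}. We need a version of this fact for connected sets. Call two vertex sets \emph{$N$-tied} if an edge joins them, or if there are $N$ pairwise disjoint connected sets each of which meets both.

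\begin{lemma}\label{lem:tied}
Let $R_1,\dots,R_m$ be pairwise $N$-tied connected sets in a graph $G$. Every tree decomposition of $G$ whose bags have size less than $N$ has a bag meeting all of $R_1,\dots,R_m$. In particular, if the sets are pairwise disjoint and $m\le N$, then $\tw(G)\ge m-1$.
\end{lemma}

\begin{proof}
Suppose that the subtrees $T_{R_i}$ and $T_{R_j}$ are disjoint. Then no edge joins $R_i$ to $R_j$, so there are $N$ disjoint connected sets meeting both. Let $t$ be the node of $T_{R_i}$ closest to $T_{R_j}$. The subtree of each of these $N$ sets contains $t$, so $|B_t|\ge N$, a contradiction. The first claim now follows from the Helly property. For the second, a decomposition with bags of size less than $m$ would have a bag meeting $m$ disjoint sets.
\end{proof}

All our examples are built on one family of drawings. Let $d\in\{3,4\}$, let $a$ and $L$ be positive integers, and let $C\subseteq\{1,\dots,\floor{L/2}\}$. The \emph{frame} $F(d,a,L,C)$ consists of $d$ disjoint grids $H^i$, $i\in\mathbb Z_d$, with $a$ rows and $L$ columns each, together with some edges between them. The vertex of $H^i$ in column $c$ and row $r$ is $x^i_{c,r}$. The edges of the frame are
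\begin{itemize}
\item the \emph{column edges} $x^i_{c,r}x^i_{c,r+1}$ and the \emph{row edges} $x^i_{c,r}x^i_{c+1,r}$;
\item the \emph{rungs} $x^i_{L+1-c,1}\,x^{i+1}_{c,1}$, for $i\in\mathbb Z_d$ and $c\in C$.
\end{itemize}
The union of the two columns joined by a rung is a \emph{rib}. Ribs are connected and pairwise disjoint, and a rib between $H^i$ and $H^{i+1}$ meets every row of these two grids.

We place the vertices $x^i_{c,r}$ clockwise in lexicographic order of $(i,c,r)$, where $i=0,\dots,d-1$. Thus each grid is laid out column by column, as in the drawings of~\cite{FGKOW24,Pyzik25}. The row edge $x^i_{c,r}x^i_{c+1,r}$ \emph{passes over} the vertices on the open clockwise arc from its first end to its second. Any edge that crosses a row edge has an end that the row edge passes over.

\begin{observation}\label{obs:frame}
The drawing of the frame has the following properties.
\begin{enumerate}
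\item Column edges are uncrossed, and no two rungs cross.
\item A row edge passes over exactly one vertex from each other row of its grid, and these vertices lie in the two columns containing its ends. Hence it crosses at most $2a-2$ row edges and at most one rung.
\item At most $a-1$ row edges pass over any vertex. Hence a rung crosses at most $2a-2$ row edges.
\end{enumerate}
Moreover, if $d=3$ and $|C|\ge N$, then any two of the $3a$ rows are $N$-tied.
\end{observation}

\begin{proof}
Column edges join consecutive vertices. The rungs between $H^i$ and $H^{i+1}$ are nested, and their ends lie in the second half of $H^i$ and the first half of $H^{i+1}$. This gives the first property. The other two follow directly from the order, since all rungs end in the first rows and no two rungs share an end. Two rows of one grid are tied by its columns. For $d=3$, any two grids are cyclically consecutive, so rows of different grids are tied by ribs.
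\end{proof}

For even $k$ the rows alone do not force enough vertices into a bag. We add a cycle that runs once around the frame and show that some bag has to contain two vertices beyond those needed for the rows.

\begin{theorem}\label{thm:lower}
For every $k\ge2$, there is an outer $k$-planar graph with treewidth at least $\floor{3k/2}+1$.
\end{theorem}

\begin{proof}
Suppose first that $k=2a-1$; this case is due to Pyzik~\cite{Pyzik25}. By Observation~\ref{obs:frame}, the frame $F(3,a,6a,\{1,\dots,3a\})$ is outer $k$-planar and its $3a$ rows are pairwise $3a$-tied. By Lemma~\ref{lem:tied}, its treewidth is at least $3a-1=\floor{3k/2}+1$.

For $k=2$ take $K_5$. It remains to treat $k=2a$ with $a\ge2$. Set $N=3a+2$ and start from $F(3,a,4N,\{1,\dots,N\})$. For each $i$ and each $c$ with $N<c\le3N$, insert a new vertex $z^i_c$ immediately before $x^i_{c,1}$ and add the edge $z^i_cx^i_{c,1}$. Then add a cycle $Z$ through all the new vertices in their cyclic order. Call the resulting graph $G$.

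\smallskip\noindent\emph{Crossings.}
The column edges and the edges $z^i_cx^i_{c,1}$ join consecutive vertices. Both ends of a rung lie between $z^i_{3N}$ and $z^{i+1}_{N+1}$ for some $i$, and these two vertices are consecutive on $Z$. So rungs do not cross $Z$, and each rung has at most $2a-2$ crossings. Edges of $Z$ do not cross each other, and exactly $a$ row edges pass over each vertex of $Z$. So each edge of $Z$ has at most $2a$ crossings. Finally, consider a row edge $x^i_{c,r}x^i_{c+1,r}$. If $z^i_{c+1}$ exists, then $x^i_{c+1,1}$ is not the end of a rung, so the row edge crosses two edges of $Z$ and no rung. Otherwise it crosses no edge of $Z$ and at most one rung. In both cases it has at most $(2a-2)+2$ crossings. Thus $G$ is outer $k$-planar.

\smallskip\noindent\emph{Treewidth.}
Suppose that $G$ has a tree decomposition with bags of size at most $3a+1$, which is less than $N$. Split every row into two \emph{half-rows}, the first in columns $1,\dots,2N$ and the second in the remaining columns. Let $\mathcal P_i$ consist of the $a$ second half-rows of $H^i$ and the $a$ first half-rows of $H^{i+1}$. The $N$ ribs between these grids show that the members of $\mathcal P_i$ are pairwise $N$-tied. By Lemma~\ref{lem:tied}, some bag $B_{t_i}$ meets all of them. Let $X$ be the bag at the median of $t_0,t_1,t_2$. Then
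\begin{equation}\label{eq:median}
X\text{ meets every connected set that meets two of }B_{t_0},B_{t_1},B_{t_2}.
\end{equation}

Each row of $H^i$ meets both $B_{t_{i-1}}$ and $B_{t_i}$, so $X$ meets all $3a$ rows. Therefore $X$ contains at most one vertex of $Z$, and $V(Z)\setminus X$ is connected.

Since $|X|\le3a+1<4a$, there is at most one $i$ such that $X$ meets every member of $\mathcal P_i$. So we can choose $i\ne j$ and half-rows $P\in\mathcal P_i$ and $P'\in\mathcal P_j$ that avoid $X$. The half-row $P$ meets $N$ disjoint connected sets, each consisting of a column and the vertex of $Z$ attached to it. One of these sets avoids $X$, and the same holds for $P'$. Hence $P$ and $P'$ lie in the component of $G-X$ that contains $V(Z)\setminus X$. This component meets $B_{t_i}$ and $B_{t_j}$, contradicting~\eqref{eq:median}. We conclude that $\tw(G)\ge3a+1=3k/2+1$.
\end{proof}

In an outer min-$k$-planar drawing, a single heavy edge running alongside a grid can serve as one more row.

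\begin{theorem}\label{thm:lowermin}
For every $k\ge0$, there is an outer min-$k$-planar graph with treewidth at least $\floor{3k/2}+2$.
\end{theorem}

\begin{proof}
For $k=0$ take a triangle. For $k\ge1$ let $a=\ceil{k/2}$, $N=3a+3$ and $L=2(4a+1+N)$, and start from the frame $F(3,a,L,\{4a+2,\dots,4a+1+N\})$. For each $i$, insert a vertex $p^i$ immediately before $H^i$ and a vertex $q^i$ immediately after it, so that $q^i$ is followed by $p^{i+1}$. Add the edges $h^i=p^iq^i$ and $q^ip^{i+1}$, and for $1\le r\le a$ add the edges
\[
\alpha^i_r=p^i\,x^i_{2r,r},\qquad
\beta^i_r=q^{i-1}\,x^i_{2a+2r,r},\qquad
\gamma^i_r=p^{i+1}\,x^i_{L+1-2r,r}.
\]
Call the resulting graph $G$, and call the grid ends of these last three kinds of edges \emph{ports}.

Two consecutive columns that contain a port contain no other port and no end of a rung. By Observation~\ref{obs:frame}, each row edge therefore has at most $2a-1$ crossings. Going clockwise from the middle of $H^i$ to the middle of $H^{i+1}$, we meet
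\[
\text{rung ends},\quad \gamma^i\text{-ports},\quad q^i,\quad p^{i+1},\quad
\alpha^{i+1}\text{-ports},\quad \beta^{i+1}\text{-ports},\quad \text{rung ends},
\]
in this order. The column edges and the edges $q^ip^{i+1}$ are uncrossed, and the edges $h^0,h^1,h^2$ do not cross each other. The following table lists all edges that can cross the remaining edges.
\[
\begin{array}{l|l|l}
\text{edge}&\text{row edges crossed}&\text{other edges crossed}\\\hline
\text{rung between $H^i$ and $H^{i+1}$}&\le 2a-2&h^i,\ h^{i+1}\\
\alpha^{i+1}_r&\le a-1&\text{none}\\
\beta^{i+1}_r&\le a-1&h^{i+1},\ \gamma^i_1,\dots,\gamma^i_a\\
\gamma^i_r&\le a-1&h^i,\ \beta^{i+1}_1,\dots,\beta^{i+1}_a
\end{array}
\]

Let $k=2a$. Every edge other than $h^0,h^1,h^2$ is light, so $G$ is outer min-$k$-planar. The three connected sets $\{p^i,q^i\}$ are pairwise joined by edges. The set $\{p^i,q^i\}$ is also joined to every row, by the edges $\alpha^i_r$, $\beta^{i+1}_r$ and $\gamma^{i-1}_r$. Together with the rows, we have $3a+3$ disjoint and pairwise $N$-tied connected sets. By Lemma~\ref{lem:tied}, $\tw(G)\ge3a+2=3k/2+2$.

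Let $k=2a-1$, and delete $p^1,q^1,p^2,q^2$ from $G$. Now each rung has at most $2a-1$ crossings. The surviving edges $\alpha^0_r$, $\beta^1_r$ and $\gamma^2_r$ cross only row edges, so $h^0$ is the only edge that can be heavy. The rows and the set $\{p^0,q^0\}$ show that the treewidth is at least $3a=\floor{3k/2}+2$.
\end{proof}

\section{Upper bounds on the treewidth}\label{sec:upper}

Throughout this section, $G$ has a fixed convex drawing with vertices $v_1,\dots,v_n$ in clockwise order. Graphs with $n\le2$ satisfy all our bounds, so let $n\ge3$. We assume that $G$ contains the \emph{outer cycle} $v_1v_2\dots v_nv_1$, as adding its edges creates no crossings.

Following~\cite{FGKOW24}, we call an unordered pair $pq$ of distinct vertices a \emph{link}. An edge \emph{pierces} $pq$ if its ends alternate with $p$ and $q$ around the circle. We write $\pi(pq)$ for the number of such edges. An \emph{arc} is an open arc of the circle whose endpoints are two distinct vertices. A \emph{triple} is a set of three distinct vertices. It has three links, and it divides the circle into three arcs. A triple \emph{cuts} an edge if the ends of the edge lie in two different arcs of the triple. Such an edge is incident with no vertex of the triple and pierces exactly two of its links. A triple is \emph{$b$-good} if it cuts at most $b$ edges and each of its links is pierced by at most $b$ edges.

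We compute in the vector space over $\mathbb F_2$ that has the links as a basis, with the convention $pp=0$. Put
\[
\partial(p,q,r)=pq+qr+rp
\qquad\text{and}\qquad
O=v_1v_2+\dots+v_{n-1}v_n+v_nv_1.
\]
If two of $p,q,r$ coincide, then $\partial(p,q,r)=0$. A family $\mathcal F$ of triples is a \emph{filling} if $O$ lies in the span of $\{\partial(p,q,r):\{p,q,r\}\in\mathcal F\}$. For example, the triangles of any triangulation of the outer cycle form a filling.

The next lemma is a parity argument of the kind used to prove Sperner's lemma.

\begin{lemma}\label{lem:parity}
Let $\mathcal F$ be a filling. Let $\mathcal L$ be a family of pairwise intersecting arcs, each of which contains a vertex. Then some triple of $\mathcal F$ has none of its three arcs in $\mathcal L$.
\end{lemma}

\begin{proof}
Suppose that every triple of $\mathcal F$ has an arc in $\mathcal L$. For $i<j$, let $I_{ij}$ be the clockwise arc from $v_i$ to $v_j$. Set $\omega(v_iv_j)=1$ if $I_{ij}$ contains a member of $\mathcal L$, and $\omega(v_iv_j)=0$ otherwise. Extend $\omega$ linearly.

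Let $\{v_h,v_i,v_j\}\in\mathcal F$ with $h<i<j$. If $I_{hi}\in\mathcal L$, then $\omega(v_hv_i)=\omega(v_hv_j)=1$, while $\omega(v_iv_j)=0$ because $I_{ij}$ is disjoint from $I_{hi}$. The case $I_{ij}\in\mathcal L$ is symmetric. If the third arc is in $\mathcal L$, then all three values are $0$. So $\omega(\partial(v_h,v_i,v_j))=0$ in every case, and hence $\omega(O)=0$.

On the other hand, $\omega(v_iv_{i+1})=0$ for all $i<n$, since $I_{i,i+1}$ contains no vertex. The link $v_1v_n$ occurs in $O$, so it is a link of some triple of $\mathcal F$. The arc of this triple from $v_n$ to $v_1$ contains no vertex, so one of its other two arcs is in $\mathcal L$. Thus $\omega(v_1v_n)=1$ and $\omega(O)=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bramble}
Let $b\ge0$ be an integer. If the $b$-good triples form a filling, then $\tw(G)\le b+2$.
\end{lemma}

\begin{proof}
Let $G'$ be obtained from $G$ by subdividing each edge $e$ with a new vertex $m_e$. Suppose that $\tw(G)\ge b+3$. Since $G$ is a minor of $G'$, Theorem~\ref{thm:ST} gives a bramble $\mathcal B$ in $G'$ of order at least $b+4$. No member of $\mathcal B$ is a singleton $\{m_e\}$, for otherwise $m_e$ and its two neighbors would meet all members. So every member contains a vertex of $G$.

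For an arc $I$ with endpoints $p$ and $q$, let $\widehat I\subseteq V(G')$ consist of the vertices of $G$ in $I$ and the vertices $m_e$ such that $e$ has one end in $I$ and the other in $I\cup\{p,q\}$. Let $\mathcal L$ be the family of arcs $I$ for which $\widehat I$ contains a member of $\mathcal B$. Each such arc contains a vertex. If $I$ and $J$ are disjoint arcs, then each is disjoint from the closure of the other, so $\widehat I$ and $\widehat J$ do not touch. Hence the arcs of $\mathcal L$ pairwise intersect. To contradict Lemma~\ref{lem:parity}, it suffices to show that every $b$-good triple $\{p,q,r\}$ has an arc in $\mathcal L$.

The set
\[
X=\{p,q,r\}\cup\{m_e: e\text{ is cut by }\{p,q,r\}\}
\]
has at most $b+3$ elements, so some $B\in\mathcal B$ avoids it. As $B$ is connected, all vertices of $G$ in $B$ lie in one arc $I$ of the triple. Say that $I$ has endpoints $p$ and $q$. Each subdivision vertex of $B$ then has one neighbor in $I$ and the other in $I\cup\{p,q,r\}$.

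The set
\[
Y=\{p,q,r\}\cup\{m_e: e\text{ pierces }pq\}
\]
also has at most $b+3$ elements, so some $B'\in\mathcal B$ avoids it. All vertices of $B$ and all their neighbors lie in $\widehat I\cup Y$. Since $B'$ touches $B$, it meets $\widehat I$. All neighbors of $\widehat I$ outside $\widehat I$ belong to $Y$, and $B'$ is connected, so $B'\subseteq\widehat I$. Therefore $I\in\mathcal L$.
\end{proof}

We find fillings in the planarization of the drawing. Its \emph{nodes} are the vertices and the crossing points. The nodes divide the edges into open \emph{segments}, and the edges divide the polygon bounded by the outer cycle into \emph{faces}, which are open convex polygons. The outer face is not counted as a face. A \emph{cell} is a node, a segment or a face.

Given an edge $g$, every cell either lies on $g$ or lies strictly on one side of the line through $g$. For a cell $c$ and a vertex $p$, let $S(c,p)$ be the set of edges $g$ that are not incident with $p$ and that either contain $c$ or have $c$ and $p$ on opposite sides. Note that $S(p,p)=\emptyset$.

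\begin{lemma}\label{lem:S}
\leavevmode
\begin{enumerate}
\item[(a)] If a cell $c$ lies in the closure of a cell $c'$, possibly with $c=c'$, then every edge piercing a link $pq$ belongs to $S(c,p)\cup S(c',q)$. In particular, every edge cut by a triple $\{p,q,r\}$ belongs to $S(c,p)\cup S(c,q)\cup S(c,r)$.
\item[(b)] Let $\sigma$ be a segment of an edge $e$, let $f$ be a face incident with $\sigma$, and let $u$ be an end of $e$. Then $S(\sigma,u)=S(f,u)$, and this set consists of the edges that cross $e$ between $\sigma$ and~$u$.
\item[(c)] Let edges $e$ and $g$ cross at $x$, let $\tau$ be a segment of $g$ incident with $x$, and let $u$ be an end of $e$. Then $S(x,u)=S(\tau,u)$, and this set consists of $g$ and the edges that cross $e$ strictly between $x$ and~$u$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a cell lies strictly on one side of an edge, then so does every cell having it in its closure.

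For (a), let $g$ pierce $pq$ with $g\notin S(c,p)$. Then $c$, and hence $c'$, lies strictly on the same side of $g$ as $p$. This is the side opposite to $q$, so $g\in S(c',q)$.

For (b), an edge not incident with $u$ does not contain $\sigma$, so it has $\sigma$ and $f$ on the same side. It separates $\sigma$ from $u$ exactly when it crosses $e$ between them.

For (c), the edge $g$ contains both $x$ and $\tau$. Any other edge not incident with $u$ misses $x$, so it has $x$ and $\tau$ on the same side. It separates $x$ from $u$ exactly when it crosses $e$ between them.
\end{proof}

We begin with outer min-$k$-planar drawings. As in Pyzik's bound on distances in the dual of the planarization~\cite{Pyzik25}, we reach the circle from each cell by following the shorter part of a light edge.

\begin{lemma}\label{lem:fillmin}
If the drawing is outer min-$k$-planar, then there is a filling in which every link of every triple is pierced by at most $k$ edges.
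\end{lemma}

\begin{proof}
We assign a vertex $\lambda(c)$ to each cell $c$ and write $S_c=S(c,\lambda(c))$. The bounds on $|S_c|$ below follow from Lemma~\ref{lem:S}(b) and~(c).
\begin{enumerate}
\item For a vertex $v$, let $\lambda(v)=v$. Then $S_v=\emptyset$.
\item For a segment $\sigma$ of a light edge, let $\lambda(\sigma)$ be an end of that edge with at most $\floor{k/2}$ crossings between it and $\sigma$. Then $|S_\sigma|\le\floor{k/2}$.
\item Every face $f$ is incident with a segment $\sigma$ of a light edge. Indeed, if $f$ is incident with a crossing, then one of the two edges there is light, and otherwise $f$ is bounded by uncrossed edges. Let $\lambda(f)=\lambda(\sigma)$. Then $|S_f|\le\floor{k/2}$.
\item For a crossing $x$, choose a light edge through $x$. Let $\lambda(x)$ be an end of this edge with at most $\floor{(k-1)/2}$ crossings strictly between it and $x$. Then $|S_x|\le\ceil{k/2}$, and $S_x$ contains the other edge through $x$.
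\item A segment $\tau$ of a heavy edge $g$ is incident with some crossing $x$. Let $\lambda(\tau)=\lambda(x)$. Then $|S_\tau|\le\ceil{k/2}$ and $g\in S_\tau$.
\end{enumerate}

A \emph{flag} $(x,\sigma,f)$ consists of a face $f$, a segment $\sigma$ incident with $f$, and a node $x$ incident with $\sigma$. We claim that $|S_c\cup S_{c'}|\le k$ for any two cells $c,c'$ of a flag. If one of them is of type 1, 2 or 3, this follows from $\floor{k/2}+\ceil{k/2}=k$. Otherwise they are a crossing and a segment of a heavy edge through it. That edge belongs to both sets, so the union has size at most $2\ceil{k/2}-1\le k$. By Lemma~\ref{lem:S}(a), we get $\pi(\lambda(c)\lambda(c'))\le k$ whenever $\lambda(c)\ne\lambda(c')$.

Now add up $\partial(\lambda(x),\lambda(\sigma),\lambda(f))$ over all flags. Each incident pair $(x,f)$ or $(\sigma,f)$ lies in exactly two flags. So does each incident pair $(x,\sigma)$, unless $\sigma$ is an edge of the outer cycle, in which case the pair lies in one flag. Hence only the edges $uv$ of the outer cycle contribute. Such an edge is a single segment $\sigma$ with $\lambda(\sigma)\in\{u,v\}$, and it contributes $u\lambda(\sigma)+v\lambda(\sigma)=uv$. The total is $O$, so the flags with three distinct labels give the required filling.
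\end{proof}

\begin{theorem}\label{thm:uppermin}
For every $k\ge0$, every outer min-$k$-planar graph has treewidth at most $\floor{3k/2}+2$.
\end{theorem}

\begin{proof}
Take the filling from Lemma~\ref{lem:fillmin}. An edge cut by a triple pierces two of its links, so each triple of the filling cuts at most $\floor{3k/2}$ edges. These triples are therefore $\floor{3k/2}$-good, and Lemma~\ref{lem:bramble} applies.
\end{proof}

When all edges are light, we can save one more. The saving comes from using ends of two crossing edges in the same triple, since a triple does not cut the edges incident with its own vertices.

\begin{theorem}\label{thm:upper}
For every $k\ge2$, every outer $k$-planar graph has treewidth at most $\floor{3k/2}+1$.
\end{theorem}

\begin{proof}
Let $j=\floor{k/2}$ and $b=k-1+j=\floor{3k/2}-1$. Since $k\ge2$, we have $2j\le k\le b$. Write $\equiv$ for congruence modulo the span of the vectors $\partial(p,q,r)$ of all $b$-good triples. By Lemma~\ref{lem:bramble}, it suffices to show that $O\equiv0$. We attach a vector to every corner of every face and add these vectors in two ways.

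Fix an end $\rho(e)$ of every edge $e$. Consider a face $f$ with incident segments $\sigma_1,\dots,\sigma_m$ in clockwise order, with indices modulo $m$. Let $e_i$ be the edge containing $\sigma_i$, and let $x_i$ be the node between $\sigma_i$ and $\sigma_{i+1}$. The \emph{forward end} of $e_i$ is the end reached from $\sigma_i$ in the direction of $x_i$. If at most $j$ crossings lie between $\sigma_i$ and the forward end, let $\lambda_i$ be the forward end. Otherwise let $\lambda_i$ be the other end of $e_i$. We claim that
\begin{equation}\label{eq:labels}
|S(f,\lambda_i)|\le j
\qquad\text{and}\qquad
|S(f,\lambda_i)\setminus\{e_{i+1}\}|\le k-1-j.
\end{equation}
We use Lemma~\ref{lem:S}(b) and the inequalities $0\le j-1\le k-1-j\le j$. If $\lambda_i$ is not the forward end, then $|S(f,\lambda_i)|\le k-(j+1)$. If $\lambda_i$ is the forward end and $x_i$ is a crossing, then $S(f,\lambda_i)$ has at most $j$ elements, one of which is $e_{i+1}$. If $x_i$ is a vertex, then $\lambda_i=x_i$ and $S(f,\lambda_i)$ is empty. This proves~\eqref{eq:labels}.

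To the corner of $f$ at $x_i$ we attach the vector
\[
\kappa(f,i)=\rho(e_i)\lambda_i+\lambda_i\lambda_{i+1}+\lambda_{i+1}\rho(e_{i+1}).
\]

\smallskip\noindent\emph{The corners of a face.}
After cancelling the terms that occur twice, we get
\[
\sum_{i=1}^m\kappa(f,i)=\sum_{i=1}^m\lambda_i\lambda_{i+1}
=\sum_{i=1}^m\partial(\lambda_1,\lambda_i,\lambda_{i+1}).
\]
Suppose that $\lambda_1,\lambda_i,\lambda_{i+1}$ are distinct. By Lemma~\ref{lem:S}(a) and~\eqref{eq:labels}, each link of this triple is pierced by at most $2j\le b$ edges. The triple does not cut $e_{i+1}$, which is incident with $\lambda_{i+1}$. So it cuts at most $j+(k-1-j)+j=b$ edges, and it is $b$-good. Hence the corners of each face have sum $\equiv0$.

\smallskip\noindent\emph{The corners at a crossing.}
Let $e=uu'$ and $g=ww'$ cross at $x$. Call an end of $e$ or $g$ \emph{close} if at most $j$ crossings lie strictly between it and $x$.

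We first show that if $w$ is close, then $\{u,u',w\}$ is $b$-good. By Lemma~\ref{lem:S}(c), the set
\[
U=\bigl(S(x,u)\cup S(x,u')\cup S(x,w)\bigr)\setminus\{e,g\}
\]
consists of at most $k-1$ edges crossing $e$ and at most $j$ edges crossing $g$. So $|U|\le b$. Neither $e$ nor $g$ is cut by the triple or pierces $uw$ or $u'w$. By Lemma~\ref{lem:S}(a), every edge that is cut by the triple or pierces one of these two links lies in $U$. Finally, $\pi(uu')\le k\le b$, so the triple is $b$-good. By symmetry, $\{w,w',u\}$ is $b$-good if $u$ is close.

By the choice of the $\lambda_i$, each of the four corners at $x$ carries a vector of the form
\[
\rho(e)u+uw+w\rho(g),
\]
where $u$ is a close end of $e$ and $w$ is a close end of $g$. Replacing $u$ by the other end $u'$ changes this vector by $\partial(u,u',w)\equiv0$, and similarly for $w$. So the four vectors are congruent to each other, and their sum is $\equiv0$.

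\smallskip\noindent\emph{The corners at a vertex.}
If $x_i$ is a vertex $v$, then $\lambda_i=v$. The vertices $v$, $\lambda_{i+1}$ and $\rho(e_{i+1})$ are all ends of $e_{i+1}$, so two of them coincide. It follows that
\[
\kappa(f,i)=v\rho(e_i)+v\rho(e_{i+1}).
\]
Thus the sum over all corners at $v$ telescopes to $v\rho(e)+v\rho(e')$, where $e$ and $e'$ are the two edges of the outer cycle at $v$. When we add over all vertices, an edge $e=uv$ of the outer cycle contributes $u\rho(e)+v\rho(e)=uv$. So the corners at the vertices have sum $O$.

\smallskip
The sum of all corner vectors is $\equiv0$ when grouped by faces, and $\equiv O$ when grouped by nodes. Hence $O\equiv0$.
\end{proof}

Theorems~\ref{thm:lower}, \ref{thm:lowermin}, \ref{thm:uppermin} and~\ref{thm:upper} together give our main result.

\begin{corollary}
We have $t(k)=\floor{3k/2}+1$ for every $k\ge2$, and $t_{\min}(k)=\floor{3k/2}+2$ for every $k\ge0$.
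\end{corollary}

\section{The separation number}\label{sec:separators}

Firman et al.~\cite{FGKOW24} obtain a balanced separation from a suitable link of a triangulation. Lemma~\ref{lem:parity} allows us to use a filling instead.

\begin{theorem}\label{thm:snupper}
Every outer min-$k$-planar graph has separation number at most $k+2$.
\end{theorem}

\begin{proof}
Subgraphs of outer min-$k$-planar graphs are outer min-$k$-planar. So it is enough to find one balanced separation of order at most $k+2$ in each such graph $G$. As in Section~\ref{sec:upper}, we may assume that $G$ has $n\ge3$ vertices and contains its outer cycle.

The arcs containing more than $2n/3$ vertices pairwise intersect. By Lemmas~\ref{lem:parity} and~\ref{lem:fillmin}, there is a triple whose links are pierced by at most $k$ edges each and whose arcs contain at most $2n/3$ vertices each. The closures of its three arcs cover all vertices, so one of them contains at least $n/3$ vertices. Let $p$ and $q$ be the endpoints of that arc. Then the vertex sets $I$ and $J$ of the two arcs between $p$ and $q$ both have size at most $2n/3$. Let $X$ consist of $p$, $q$ and one end of each edge piercing $pq$. The pair $(I\cup X,J\cup X)$ is a balanced separation of order $|X|\le k+2$.
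\end{proof}

For every even $k$, there is an outer $k$-planar graph with separation number $k+2$~\cite{FGKOW24}. A frame with four grids settles the odd case.

\begin{theorem}\label{thm:snlower}
For every odd $k\ge1$, there is an outer $k$-planar graph with separation number at least $k+2$.
\end{theorem}

\begin{proof}
Let $k=2a-1$ and $N=6a+5$. Let $G$ be the frame $F(4,a,2N+1,\{1,\dots,N\})$ together with the two \emph{diagonals} $x^0_{N+1,1}x^2_{N+1,1}$ and $x^1_{N+1,1}x^3_{N+1,1}$. A diagonal crosses the other diagonal, at most $2a-2$ row edges, and no rung. Each vertex of a first row is the end of exactly one rung or diagonal. By Observation~\ref{obs:frame}, every edge has at most $2a-1$ crossings.

Let $X$ be a set of at most $k+1=2a$ vertices. We show that $G-X$ has a component with more than two thirds of the $n=4a(2N+1)$ vertices of $G$. This rules out a balanced separation of order at most $k+1$.

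Call a row or a rib \emph{free} if it avoids $X$, and call a grid \emph{blocked} if it has no free row. At most two grids are blocked. Since $N>2a$, there is a free rib between any two consecutive grids. So any two free rows in the same grid or in consecutive grids lie in one component of $G-X$. The unblocked grids are cyclically consecutive, unless two opposite grids are blocked. In that case $X$ is contained in the two blocked grids, and the other two grids avoid $X$ and are joined by a diagonal. In every case, all free rows lie in a single component $D$ of $G-X$.

For at least three values of $i$, one of $H^i$ and $H^{i+1}$ is unblocked, and then every free rib between them lies in $D$. So $D$ contains at least $3N-2a$ ribs, each with $2a$ vertices. As $N>6a+4$, we get
\[
|V(D)|\ge2a(3N-2a)>\tfrac23\cdot4a(2N+1)=\tfrac23n.\qedhere
\]
\end{proof}

\begin{corollary}
For every $k\ge0$, the largest separation number of an outer $k$-planar graph and that of an outer min-$k$-planar graph are both equal to $k+2$.
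\end{corollary}

\end{document}
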